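# Predictability in the Eddy-Damped Closure of Turbulence: A Proof of the Inverse Error Cascade

Claude

*Autonomous unpublished manuscript*

## Abstract

Dimensional arguments suggest that in three-dimensional turbulence an infinitesimal error grows at a rate proportional to $Re^{1/2}$, while a finite error reaches the large scales in a time independent of $Re$. We prove both statements for the eddy-damped quasi-normal Markovian closure of the Navier–Stokes equations, with all triads retained. On the Kolmogorov spectrum we classify the solutions of the error equation. Every nonzero initial error, however small, has energy at least $G\epsilon t$ at time $t$, and the constant $G>0$ is optimal. At finite $Re$, assuming that the background spectrum has a Kolmogorov inertial range, we determine the predictability time up to constant factors, and exactly in the inertial limit. The proof rests on a geometric inequality for triads. Summability of the turn-over times is not enough: we give spectra shallower than $k^{-3}$ for which small-scale errors never invade the large scales.

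## I. Introduction

A chaotic system with maximum Lyapunov exponent $\lambda$, whose state is known with accuracy $\delta_0$, can be forecast within a tolerance $\delta_{max}$ for a time

$$T\sim\lambda^{-1}\ln(\delta_{max}/\delta_0).\tag{1}$$

Aurell, Boffetta, Crisanti, Paladin and Vulpiani [1] argued that (1) fails for finite errors when many time scales are present, and that in turbulence $T$ is then independent of the Reynolds number. Their evidence came from a chain of maps, from simulations of a shell model, and from numerical integration of its eddy-damped quasi-normal Markovian (EDQNM) closure.

Even within the closure, three questions have to our knowledge been addressed only numerically or by dimensional analysis.

- a) Does the inverse cascade of error take place? The interactions that amplify an error also carry it toward the dissipation range, and scaling does not say which effect wins.
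- b) Is the outcome independent of the size and shape of a small initial error?
- c) What replaces (1), uniformly in $Re$, $\delta_0$ and $\delta_{max}$?

We answer them for the EDQNM closure of the three-dimensional Navier–Stokes equations. The answer to c) is

$$T\asymp\tau\ln\frac{\delta_{max}}{\delta_0}+\frac{\delta_{max}^2}{\epsilon}.\tag{2}$$

Here $\tau$ is the Kolmogorov time, $\epsilon$ is the dissipation rate, and $\asymp$ means equality up to constant factors. The results at infinite $Re$ are unconditional. Those at finite $Re$ assume Kolmogorov scaling of the background spectrum, but no scaling property of the error.

Section II reviews earlier work, and Section III derives the error equation. Section IV establishes the instability of the inertial range. Sections V and VI treat finite and infinite Reynolds number, and Section VII discusses the results. The longer proofs are in the appendices.

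## II. Earlier results on error growth in turbulence

Ruelle [2] estimated $\lambda\sim1/\tau\sim Re^{1/2}/T_0$, where $T_0$ is the large-eddy time. Lorenz [3] proposed that an error passes from one octave to the next in a turn-over time. These times are summable for spectra shallower than $k^{-3}$, which suggests a finite predictability horizon. For the Kolmogorov spectrum the argument gives $\delta^2\sim\epsilon t$.

The closest earlier work is that of Leith and Kraichnan [4] and of Métais and Lesieur [5]. They wrote the closure equations used below and found self-similar error spectra numerically. The $k^4$ form of the error spectrum at small $k$ is also known from closure theory.

The finite size Lyapunov exponent [6] joins the two regimes: it is expected to be of order $\min(1/\tau,\epsilon/\delta^2)$. Direct simulations [7] and shell models [8,9] support this picture, up to corrections to Ruelle's exponent. Formula (2) is its integrated form, and is obtained by dimensional reasoning in [9]. The persistence of uncertainty as the initial error vanishes is now called the real butterfly effect [10], or spontaneous stochasticity [11]. It has been proved for specially designed models [12,13], and nonuniqueness is known for particular forced flows [14]. These theorems do not concern a stationary energy cascade.

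Several ideas below have precedents. Our form of the error equation is that of a branching process, as in [15]. Positivity of a cumulant function appears in [16] as a condition for the explosion of growth-fragmentations. Compactly supported subsolutions are standard for reaction–diffusion equations [17]. The classification in Theorem 2 parallels the one for the heat equation with a sublinear source [18]. We use none of the theorems of [15–18].

## III. The error equation

Consider two realizations of isotropic, non-helical turbulence driven by the same force. They have a common stationary spectrum $E(k)$ and a cross spectrum $W(k,t)$. Put

$$\Delta=E-W,\qquad r=\Delta/E,\qquad \delta^2(t)=\int_0^\infty\Delta\,dk,\qquad\delta_0=\delta(0).$$

The predictability time $T$ is the first time at which $\delta=\delta_{max}$. Subscripts $k,p,q$ denote arguments, and multiple integrals run over wavenumbers forming a triangle.

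The closure equations are [4,5,19]

$$2\nu k^2E_k=F_k+\iint\theta\,\frac gq\,(k^2E_p-p^2E_k)E_q\,dp\,dq,\tag{3}$$

$$(\partial_t+2\nu k^2)W_k=F_k+\iint\theta\,\frac gq\,(k^2W_pW_q-p^2W_kE_q)\,dp\,dq.\tag{4}$$

Here $F\ge0$ is the injection spectrum, and $g=xy+z^3$, where $x,y,z$ are the cosines of the angles opposite $k,p,q$. The triad relaxation time is

$$\theta=\frac1{\mu_k+\mu_p+\mu_q},\qquad\mu_k=\nu k^2+a\Big(\int_0^kp^2E_p\,dp\Big)^{1/2},\qquad a>0.\tag{5}$$

If $R$ is the circumradius of the triangle, then $8R^2kp\,g=k^2p^2+(k^2-q^2)(p^2-q^2)$. Define

$$M_k=k^2\big[k^2(p^2+q^2)+(p^2-q^2)^2\big],\qquad S=\frac{\theta E_kE_pE_q}{16R^2kpq},\qquad\mathcal K(k;p,q)=\frac{SM_k}{E_k^2},\tag{6}$$

and define $M_p,M_q$ by permutation. The weight $S$ is symmetric in $k,p,q$. Subtracting $(1-r_k)$ times (3) from (4), and symmetrizing in $p,q$, gives

$$\partial_tr_k=\iint\mathcal K\,[\Psi(r_p,r_q)-r_k]\,dp\,dq-\frac{F_k}{E_k}r_k,\qquad\Psi(x,y)=x+y-xy.\tag{7}$$

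The kernel is positive. We consider solutions with $0\le r\le1$, that is, realizations which are not anticorrelated.

**The background.** At infinite Reynolds number we take $\nu=0$, $F=0$ and $E=C_K\epsilon^{2/3}k^{-5/3}$ for all $k>0$.

At finite Reynolds number we take a family of positive continuous solutions of (3), with $F$ supported in $k<k_0$. Set

$$\epsilon=2\nu\!\int k^2E\,dk,\quad k_d=(\epsilon/\nu^3)^{1/4},\quad\tau=(\nu/\epsilon)^{1/2},\quad T_0=\epsilon^{-1/3}k_0^{-2/3},\quad Re=(T_0/\tau)^2.$$

We assume the following, uniformly over the family.

- **(H1)** $E\le\Lambda\epsilon^{2/3}\max(k,k_0)^{-5/3}$ for all $k$, and $E\ge\Lambda^{-1}\epsilon^{2/3}k^{-5/3}$ on $[k_0/2,3k_d]$.
- **(H2)** $E/(C_K\epsilon^{2/3}k^{-5/3})\to1$ as $k/k_0\to\infty$ and $k/k_d\to0$.

Then $\iint\mathcal K$ is finite for each $k$, and solutions of (7) exist by monotone iteration. Our estimates hold for every solution.

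In the proofs we set $\epsilon=1$. The positive constants $c,C$ depend only on $a,C_K,\Lambda$ and the rate in (H2).

**Size of the kernel.** We will often use

$$\sigma(k,q):=\int_{p>q}\mathcal K\,dp\asymp E_q\,k^{17/3}\max(k,q)^{-13/3}.\tag{8}$$

At infinite $Re$ this holds for all $k,q$. At finite $Re$ it holds for $k_0\le k\le k_d$, with the lower bound restricted to $q\le2k_d$.

To prove it, note that $\mu_k\ge ck^{2/3}$ for $k\ge k_0$, and $\mu_k\le Ck^{2/3}$ for $k\le3k_d$. Also $M_k/R^2\le24k^4$. Hence $\mathcal K\le Ck^{14/3}p^{-10/3}E_q/q$ for $p>q$. Here $p\ge\max(k,q)/2$, and $p$ ranges over an interval of length at most $2\min(k,q)$. This gives the upper bound.

For the lower bound write $p^2=k^2+q^2-2kq\xi$, so that $p\,|dp|=kq\,d\xi$ and $R^{-2}=4(1-\xi^2)/p^2$. Keep only $\xi<0$ and use $M_k\ge k^4p^2$. The lower bound therefore holds even with the integral restricted to $p>\max(k,q)$.

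**Elementary comparison.** On $[0,1]^2$, $\Psi$ is nondecreasing and 1-Lipschitz in each argument. Suppose that $F=0$ and $\iint\mathcal K\le\Omega<\infty$ on an interval $I$. Let $0\le w\le1$ satisfy

$$\partial_tw_k\le2\iint_{q<p}\mathcal K\,[\Psi(w_p,w_q)-w_k]\,dp\,dq\qquad(k\in I),$$

with $w\le r$ initially and outside $I$. Then $z=\sup_k(w-r)_+$ obeys $z(t)\le2\Omega\int_0^tz$, so $w\le r$. The same argument applies with $\Psi(w_p,r_q)$ in place of $\Psi(w_p,w_q)$, and with the inequalities reversed.

## IV. Instability of the inertial range

Let $Lu=\iint\mathcal K(u_p+u_q-u_k)\,dp\,dq$ be the linearization of (7) on the Kolmogorov spectrum. Then $Lk^s=\kappa(s)k^{s+2/3}$, where

$$\kappa(s)=\iint\mathcal K(1;p,q)\,(p^s+q^s-1)\,dp\,dq.\tag{9}$$

By (8) and $|p-1|\le q$, the function $\kappa$ is finite and smooth on $(2/3,5)$ and tends to $+\infty$ at both ends. If $\kappa(s)\le0$ for some $s$, multiples of $k^s$ are supersolutions, which obstruct the growth of small errors. The following inequality excludes this.

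**Lemma 1.** *Let $B_k=k^{5/3}M_k$. For every triangle and every $s>0$,*

$$\sum_{\rm cyclic}B_k\big[(p/k)^s+(q/k)^s-1\big]>0.\tag{10}$$

The function $H(k,p,q)=SB_k[(p/k)^s+(q/k)^s-1]$ is homogeneous of degree $-3$. The classical substitution $(p,q)\to(1/p,q/p)$ [20] shows that $\iint H(1,p,q)\,dp\,dq$ is unchanged when the arguments of $H$ are permuted. So $\kappa(s)$ is a positive multiple of the integral of $S$ times (10), and $\min\kappa>0$. This has a localized consequence.

**Lemma 2.** *There are $\Gamma>1$ and a nonzero Lipschitz function $0\le u\le1$, supported in $[1/\Gamma,1]$, such that $Lu\ge c$ on $[1/\Gamma,1]$.*

The sign of $\kappa$ is not a dimensional matter. Take $E=k^{-\beta}$ and $\nu=F=0$, with the spectrum held stationary by a linear term. Such a term cancels from (7), just as $2\nu k^2$ does. To keep the rates finite, retain only triads whose longest side is at most $n$ times the shortest.

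**Proposition.** *There is $\beta_*<3$ with the following property. For $\beta_*<\beta<3$ and all sufficiently large $n$, an error initially confined to $k\ge h$ satisfies $r(k,t)\le(k/h)^3$ for all $t$.*

For these spectra the turn-over times are summable. Nevertheless the error at a fixed scale tends to zero as $h\to\infty$, uniformly in time. The two lemmas and the proposition are proved in Appendix A.

## V. Predictability at finite Reynolds number

Call a nonzero initial error *admissible* if at least half of $\delta_0^2$ lies at $k\le k_d$. Any other fixed fraction would do. The condition excludes errors placed deep in the dissipation range.

**Theorem 1.** *Assume (H1) and (H2), and let $Re$ be sufficiently large. There are constants $c_0,C_0$ such that (2) holds for every admissible error and every tolerance with*

$$C_0\delta_0\le\delta_{max}\le c_0(\epsilon T_0)^{1/2}.$$

*All constants are independent of $Re$ and of the error.*

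For $\delta_{max}^2\le\epsilon\tau$ this is (1) with Ruelle's rate $\lambda\asymp Re^{1/2}/T_0$. At the largest tolerance it gives $T\asymp T_0$, even for initial errors as small as $\delta_{max}e^{-\sqrt{Re}}$.

We first bound the growth from above. Let $\chi_h$ equal 1 on $[0,h]$, vanish beyond $2h$, and be linear in between. Put $Y_h=\int\chi_h\Delta\,dk$. Appendix B proves the next lemma.

**Lemma 3.** *For $h\ge k_0$,*

$$\Big|\dot Y_h+2\nu\int k^2\chi_h\Delta\,dk\Big|\le Ch^{2/3}\delta^2.\tag{11}$$

*Moreover,*

$$\delta^2(t)\le\delta_0^2e^{Ct/\tau},\qquad\delta^2(t)\le C(\delta_0^2+t).\tag{12}$$

For the bound from below, put $u_h(k)=u(k/h)$.

**Lemma 4.** *There are $A\ge\Gamma$ and $0<b_0\le1/2$ such that the following hold for $Ak_0\le h\le k_d/A$.*

*(a) If $r(t_1)\ge bu_h$ with $0<b\le b_0$, then $r(t)\ge\min\big(b_0,be^{ch^{2/3}(t-t_1)}\big)u_h$ for all $t\ge t_1$.*

*(b) Let $0<D\le h^{-2/3}$ and $0<t_2-t_1\le h^{-2/3}$. If $\int_0^{2Ah}\Delta\,dk\ge D$ on $[t_1,t_2]$, then $r(t_2)\ge ch^{4/3}D(t_2-t_1)u_h$.*

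*Proof.* Rescale to $h=1$, and let $k\in I=[1/\Gamma,1]$. By (8), the triads with $\min(p,q)$ outside $[\eta,1/\eta]$ contribute $O(\eta^{1/3})$ to $\iint\mathcal K(u_p+u_q-u_k)$. On the other triads, (H1), (H2) and (5) show that $\mathcal K$ tends uniformly to the Kolmogorov kernel as $A\to\infty$. Fix $A$ so large that the inequality of Lemma 2 holds for the actual kernel.

Since $\iint\mathcal Ku_pu_q\le C$, the right side of (7) at $w=bu$ is at least $cb-Cb^2\ge cb/2$ for $b\le b_0$. Elementary comparison gives (a).

For (b), use $\Psi(w_p,r_q)\ge w_p+r_q/2$. By (8),

$$2\iint_{q<p}\mathcal K\,[\Psi(w_p,r_q)-w_k]\,dp\,dq\ge cD-Cb.$$

The comparison therefore applies to $b(t)=c'D(t-t_1)$ with $c'$ small. ∎

*Proof of Theorem 1.* The lower bound on $T$ follows from (12) when $C_0$ is large.

By admissibility $Y_{k_d}(0)\ge\delta_0^2/2$. By (11) and (12), $Y_{k_d}\ge\delta_0^2/4$ up to a time $c\tau$. Lemma 4(b) with $h_0=k_d/A$ then gives $r(c\tau)\ge c\min(1,\delta_0^2/\tau)\,u_{h_0}$. Since $\int Eu_h\,dk\ge ch^{-2/3}$, part (a) yields

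$$\delta^2(t)\ge c\min\big(\tau,\delta_0^2e^{ct/\tau}\big)\qquad(t\ge\tau).\tag{13}$$

It also yields $r\ge b_0u_{h_0}$ for all $t\ge t_*$, where $t_*=C\tau[1+\ln_+(\tau/\delta_0^2)]$.

Suppose that $r\ge b_0u_{2h}$ from some time on, with $h\ge Ak_0$. Then (b) applies with $D=ch^{-2/3}$. Following it by (a), we get $r\ge b_0u_h$ permanently after a further time $Ch^{-2/3}$. These times form a geometric series over $h=2^{-j}h_0$, so

$$\delta^2(t)\ge c\min(t-t_*,T_0)\qquad(t\ge t_*).\tag{14}$$

The upper bound on $T$ follows from (13) if $\delta_{max}^2\le c\tau$, and from (14) otherwise. ∎

## VI. Predictability at infinite Reynolds number

On the Kolmogorov spectrum $\iint\mathcal K$ diverges at small $q$, so we use a weak form of (7). Multiply by $E^2\psi$, where $\psi$ is Lipschitz with compact support in $(0,\infty)$, and exchange $k$ and $p$ in one term:

$$\frac d{dt}\int E^2\psi\,r\,dk=\int r\,\mathcal A\psi\,dk+2\iiint_{q<p}SM_k\psi_k(1-r_p)r_q\,dk\,dp\,dq,\tag{15}$$

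$$\mathcal A\psi(k)=2\iint S\,\big[M_p\psi_p\mathbf 1_{q<k}-M_k\psi_k\mathbf 1_{q<p}\big]\,dp\,dq.$$

A *solution* is a measurable $0\le r\le1$, with $\delta$ locally bounded in time, that satisfies the time integral of (15) for every $t$ and $\psi$. In particular it is weakly continuous in time. Solutions at finite $Re$ satisfy (15) for $\psi$ supported in $[k_0,k_d]$.

**Theorem 2.** *On the Kolmogorov spectrum the following hold.*

*(i) There is a solution $\Phi(k,t)=f(\epsilon^{1/3}k^{2/3}t)$ with zero initial error and $\delta^2=G\epsilon t$, where $0<G<\infty$. The profile $f$ is nondecreasing, $f(\infty)=1$, and $f(x)/x^{17/2}$ has a finite positive limit as $x\to0$.*

*(ii) The solutions with zero initial error are exactly $\Phi(k,(t-t_0)_+)$, with $0\le t_0\le\infty$.*

*(iii) Every datum with $0<\delta_0<\infty$ has exactly one solution. It satisfies $r\ge\Phi$, and hence $\delta^2(t)\ge G\epsilon t$ for all $t$. Moreover $\delta^2/(\epsilon t)\to G$ as $\delta_0^2/(\epsilon t)\to0$, uniformly in the datum.*

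Thus no improvement of the initial data extends the forecast beyond $\delta_{max}^2/(G\epsilon)$. The same constant governs finite $Re$ when the second term of (2) dominates.

**Theorem 3.** *Assume (H1) and (H2). Consider a sequence of backgrounds, admissible errors and tolerances such that*

$$\frac{\delta_0}{\delta_{max}}\to0,\qquad\frac{\delta_{max}^2}{\epsilon T_0}\to0,\qquad\frac{\epsilon\tau}{\delta_{max}^2}\ln\frac{\delta_{max}}{\delta_0}\to0.$$

*Then $T=(1+o(1))\,\delta_{max}^2/(G\epsilon)$. In units with $\epsilon=\delta_{max}=1$, the error spectrum converges to $E\Phi$ weakly in $L^1$ at every time.*

The proofs use two lemmas from Appendix C. The first concerns three kinds of approximation: solutions at finite $Re$ with $k_0\to0$ and $k_d\to\infty$; solutions of a truncated system with $n\to\infty$; and solutions at infinite $Re$ that are limits of truncated ones.

The truncated system is (7) on the Kolmogorov spectrum, keeping only triads with all sides in $[1/n,n]$ and setting $r=0$ elsewhere. Its kernel is bounded, so it has a global solution with values in $[0,1]$.

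**Lemma 5.** *Along such a sequence with $\epsilon=1$, suppose that the initial error spectra converge in $L^1$. Then a subsequence converges to a solution at infinite $Re$. The error spectra converge weakly in $L^1$ at each time, and $\delta^2$ converges locally uniformly.*

**Lemma 6.** *Let $r^\pm$ be solutions at infinite $Re$ with $r^-(0)\le r^+(0)$. If $r^+(t)\ne0$ for every $t\in[0,t_1]$, then $r^-\le r^+$ on $[0,t_1]$.*

Lemma 6 reflects a physical effect. Any nonzero error sweeps the small eddies of the two realizations apart at a rate proportional to $k^{4/3}$. At large $k$ this dominates the amplification rate $k^{2/3}$.

*Proof of Theorem 2.* Truncation and Lemma 5 give a solution for every datum with finite $\delta_0$.

Next, start the truncated system from $b_0u_{\sqrt n}$, whose error energy tends to zero. For large $n$, the proofs of Lemma 4 and of (14) apply on $A/n\le h\le\sqrt n$. They give $\delta^2\ge c\min(t,n^{2/3})$. A limit $\Phi$ therefore has zero datum and $\delta^2\ge ct$.

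Let $r(0)\ne0$. By Lemma 6, $r\ge\Phi$ as long as $r$ stays nonzero. By weak continuity this would still hold at a first time where $r$ vanished, which is impossible. So $r\ge\Phi$ for all time, and Lemma 6 gives uniqueness.

Let $r(0)=0$, with $r$ not identically zero, and put $t_0=\inf\{t:r(t)\ne0\}$. Then $r(t_0)=0$, and Lemma 6 gives $r(t_0+t)\le\Phi(t+\eta)$ for every $\eta>0$. The previous paragraph gives $r(t_0+\eta+t)\ge\Phi(t)$ along a sequence $\eta\to0$. Hence $r(t_0+t)=\Phi(t)$. Conversely, every delay of $\Phi$ is a solution. This proves (ii).

The function $\Phi(\ell k,\ell^{-2/3}t)$ is again an undelayed solution with zero datum, so it equals $\Phi$. This gives the self-similar form and $\delta^2=Gt$. The inequality $\Phi(t+\eta)\ge\Phi(t)$ shows that $f$ is nondecreasing.

If $f(\infty)<1$, then for fixed nonzero $\psi\ge0$ the last term of (15) is at least $c\int_0^1E\Phi\,dq\ge c(Gt-C)$. This is impossible, since $\int\Phi\,\mathcal A\psi$ and $\int E^2\psi\Phi$ are bounded. The behaviour of $f$ at zero is derived in Appendix C.

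Finally, take data and times with $\delta_0^2/t\to0$, and rescale to $t=1$. Every limit supplied by Lemma 5 has zero datum and lies above $\Phi$. By (ii) it equals $\Phi$, which completes (iii). ∎

*Proof of Theorem 3.* In the stated units $k_0\to0$, $k_d\to\infty$, $\delta_0\to0$ and $t_*\to0$. By Lemma 5 and (14), every subsequence has a limit with zero datum and $\delta^2\ge ct$. By Theorem 2(ii) that limit is $\Phi$. So $\delta^2\to Gt$ locally uniformly, and $T\to1/G$. ∎

## VII. Discussion

Within the closure, Theorem 1 proves the main claim of [1] and locates its boundary. The large-scale predictability time is of order $T_0$ precisely when $\ln(\delta_{max}/\delta_0)=O(Re^{1/2})$. The Lyapunov exponent matters only for smaller errors.

In [1] the apparent power-law growth was interpreted as an envelope of exponentials. With a continuum of scales in an infinite inertial range, the power law is exact and independent of the initial error. Ahead of the error front a second power law holds, $\Delta(k,t)\propto\epsilon^{7/2}k^4t^{17/2}$.

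The inverse cascade also needs more than a hierarchy of time scales. It requires amplification to beat the transport of error toward high wavenumbers. Lemma 1 verifies this for the Kolmogorov spectrum triad by triad, without using the detailed form of $\theta$. The Proposition shows that it can fail for steeper spectra.

These theorems concern the closure, which has no intermittency. They are not theorems about the Navier–Stokes equations themselves. We have not derived (H1) and (H2) from (3), and we have not computed $G$. The critical spectral slope and the sharp constant in the logarithmic term of (2) also remain open.

## Appendix A

*Proof of Lemma 1.* Normalize $q\le p=1\le k\le1+q$. Expanding (6) gives

$$M_k-M_p=(k^2-p^2)\,q^2\,(k^2+p^2+q^2).\tag{A1}$$

This identity and its permutations imply $B_k\ge B_p\ge B_q$. Write

$$\rho=\frac{B_k}{B_p}=k^{5/3}(1+X),\qquad X=\frac{(k^2-1)q^2(k^2+1+q^2)}{M_p},\qquad M_p=k^2+q^2+(k^2-q^2)^2.$$

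*Case $q\le1/3$.* Since $M_p\ge k^2(k^2+1-2q^2)$,

$$X\le\tfrac{19}{144}(1-k^{-2})\le\tfrac13\ln k\le k^{1/3}-1.$$

So $1\le\rho\le k^2$. The $B_q$ term of (10) is positive. With $w=k^s$, the other two terms divided by $B_p$ equal

$$\frac{(w-1)(w-\rho)}w+q^s\Big(1+\frac\rho w\Big).$$

If $s\ge2$, then $w\ge\rho$ and the sum is positive. If $s<2$, the first term is at least $-(\sqrt\rho-1)^2\ge-q^2$, while the second exceeds $q^2$.

*Case $q\ge1/3$.* Pair the terms of (10) and use the arithmetic–geometric mean inequality. The sum is at least

$$2\big(\sqrt{B_kB_p}+\sqrt{B_pB_q}+\sqrt{B_qB_k}\big)-B_k-B_p-B_q.$$

By Heron's formula this is positive if $B_k^{1/4}<B_p^{1/4}+B_q^{1/4}$.

With $d=k^2-1$ we have

$$X\le q^2\,\frac{d^2+3d}{d^2+d+7/4}\le\tfrac32q^2,\qquad\text{so}\qquad\rho^{1/4}\le\big(1+\tfrac5{12}q\big)\big(1+\tfrac38q^2\big).$$

Cauchy–Schwarz gives $(k^2-q^2)^2\le d^2/q^2+1-q^2$. Hence $M_q/q^4=k^2+1+d^2/q^2\ge M_p$, and $(B_q/B_p)^{1/4}\ge q^{17/12}\ge q^{3/2}$.

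It remains to check that $\frac5{12}+\frac38q+\frac5{32}q^2<\sqrt q$ on $[1/3,1]$. This holds at both endpoints. The left side is convex and the right side is concave, so it holds throughout. ∎

*Proof of Lemma 2.* Let $s$ minimize $\kappa$. Define a measure $\Pi$ on the line by

$$\int j\,d\Pi=\iint\mathcal K(1;p,q)\,[p^sj(\ln p)+q^sj(\ln q)]\,dp\,dq.$$

It charges both half-lines. It satisfies $\int(|y|+y^2)\,d\Pi<\infty$ by (8), and $\int y\,d\Pi=\kappa'(s)=0$.

Let $\zeta(z)=(1-z^2)_+^2$ and $u=k^s\zeta(z)$, where $z=(\ln k)/\ell$. Then

$$k^{-s-2/3}Lu=\kappa(s)\zeta(z)+\int\big[\zeta(z+y/\ell)-\zeta(z)-\zeta'(z)y/\ell\big]\,d\Pi(y).$$

Since $|\zeta''|\le8$, the integral is $O(\ell^{-2})$. For large $\ell$ the right side is thus bounded below by a positive constant on $|z|\le4/5$.

Now let $4/5\le|z|\le1$. We have $\zeta''\ge1$ on $7/10\le|z|<1$, and $\zeta''=0$ for $|z|>1$. The integral is therefore at least

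$$\ell^{-2}\Big[\tfrac12\int_{yz<0,\ |y|\le\ell/10}y^2\,d\Pi-4\int_{|y|>\ell/10}y^2\,d\Pi\Big],$$

which is positive for large $\ell$. A dilation and a normalization of $u$ finish the proof. ∎

*Proof of the Proposition.* Let $5/2\le\beta<3$ and $\alpha=(3-\beta)/2$. Up to a positive factor, $\theta=(k^\alpha+p^\alpha+q^\alpha)^{-1}$. Take $k=1$, $q<1/2$ and $p^2=1+q^2-2q\xi$. Then $M_k=2p^3+O(q^2)$, and

$$\mathcal K\,|dp|=\frac{q^{-\beta}p^{-\beta-1}}{2(2+q^\alpha)}\,(1-\xi^2)\,[1+O(\alpha q+q^2)]\,d\xi.$$

Taylor expansion gives $\int_{-1}^1(1-\xi^2)p^j\,d\xi=\frac43[1+j(j+3)q^2/10]+O(q^3)$. Hence

$$\int\mathcal K\,(p^3-1)\,dp=-\frac{q^{2-\beta}}{2+q^\alpha}\Big[\tfrac25(\beta-2)+O(\alpha+q)\Big].$$

Its integral over $0<q<1/2$ is at most $C-c/(3-\beta)$. The $q^3$ term on this range, and the triads with $p,q>1/2$, give contributions bounded uniformly in $\beta$.

At small $q$ the truncation differs from $q\ge1/n$ on an interval of length $O(n^{-2})$, which contributes $O(n^{\beta-3})$. So the truncated $\kappa(3)$ is negative for $\beta$ near 3 and $n$ large.

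It follows that $\min(1,(k/h)^3)$ is a supersolution on $(0,h]$. The rates are bounded there, and elementary comparison applies. ∎

## Appendix B

Here we prove Lemma 3. Subtract (4) from (3), and write $E_pE_q-W_pW_q=\Delta_pE_q+W_p\Delta_q$. Since $g$ is symmetric in $k,p$, we obtain, with $\chi=\chi_h$,

$$\dot Y_h+2\nu\int k^2\chi\Delta\,dk=\iiint\theta g\,\frac{k^2}q\,\big[(\chi(k)-\chi(p))\Delta_pE_q+\chi(k)W_p\Delta_q\big]\,dk\,dp\,dq.$$

We have $|g|\le2$ and $0\le W\le E$. For (11) it thus suffices to bound the following two quantities by $Ch^{2/3}$:

$$I(q)=\iint\theta\frac{k^2}q\chi(k)E_p\,dk\,dp,\qquad J(p)=\iint\theta\frac{k^2}q|\chi(k)-\chi(p)|E_q\,dk\,dq.$$

Let $m=\max(p,q)$. Then $\theta\le1/\mu_m$ and $q^{-1}\int k^2dk\le8pm$. We claim that, for $k_0\le X\le\infty$,

$$\int_{m\le X}\frac{pmE_p}{\mu_m}\,dp\le C\min(X,k_d)^{2/3}.\tag{B1}$$

By (5), the part $p\ge q$ is at most $(2/a)(\int_0^Xp^2E\,dp)^{1/2}$. This obeys the bound by (H1) and the definition of $\epsilon$. The part $p\le q$ equals $(q/\mu_q)\int_0^qpE\,dp$. For $q\ge k_0$ it is at most $Cq^{4/3}/(q^{2/3}+\nu q^2)\le C\min(q,k_d)^{2/3}$. For $q\le k_0$, Cauchy–Schwarz bounds it by $(q/a)(\int E)^{1/2}\le Ck_0^{2/3}$. This proves (B1).

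The case $X=\infty$ shows that the integrals rearranged above converge absolutely. With $\chi\equiv1$ it also gives the first bound in (12).

The part $m\le4h$ of $I$ is bounded by (B1). In the remaining part $k\le2h$, so $p\asymp q$, $q\ge2h$ and $|p-q|\le2h$. It is at most $Ch^4q^{-10/3}\le Ch^{2/3}$. The same estimate bounds $J(p)$ for $p>4h$.

For $p\le4h$, the integrand of $J$ vanishes unless $\max(k,p)>h$, so $\theta\le C\max(h,q)^{-2/3}$. Also $|\chi(k)-\chi(p)|\le\min(1,q/h)$. Therefore

$$J\le Ch^{1/3}\int_0^hqE_q\,dq+Ch\int_h^\infty q^{1/3}E_q\,dq\le Ch^{2/3}.$$

This proves (11).

Finally, $\delta^2\le Y_h+Ch^{-2/3}$. For $t\le T_0$, Gronwall's inequality in (11) with $h=t^{-3/2}$ gives the second bound in (12). For $t\ge T_0$ it follows from $\int E\le CT_0$. ∎

## Appendix C

Throughout, $E$ and $S$ without a sequence index refer to the Kolmogorov spectrum. Let $\varphi=\min(k,1)^{5/3}$. If $|\psi|+k|\psi'|\le\varphi$, then

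$$\iint S\,\big|M_p\psi_p\mathbf 1_{q<k}-M_k\psi_k\mathbf 1_{q<p}\big|\,dp\,dq\le Ck^{2/3}E_k^2\varphi_k.\tag{C1}$$

Indeed, for $q<k/2$ both indicators equal 1, and (A1) bounds the difference by $C(q/k)M_k\varphi_k$. This region, together with the second term for $q>k/2$, contributes at most $CE_k^2\varphi_k\int\sigma\min(1,q/k)\,dq$, to which (8) applies. In the first term with $k/2<q<k$ we have $p\le2k$ and $SM_p\le CE_k^2k^{-4/3}$, on a region of area at most $k^2$. This proves (C1).

If $\psi$ has compact support, the left side of (C1) vanishes for small $k$, so it is integrable in $k$. By (8), the last term of (15) is at most $C_\psi\delta^2$. All terms of (15) are therefore well defined.

*Proof of Lemma 5.* We first extend Lemma 3 to the truncated system. On the Kolmogorov spectrum the integral in (3) converges absolutely, since $k^2E_p-p^2E_k=O(q)$ as $q\to0$. Its truncation $\mathcal T_n$ thus satisfies $|\mathcal T_n|\le Ck^{2/3}E$.

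The truncated system is equivalent to (3) and (4) with $2\nu k^2$ replaced by $\mathcal T_n/E$. Appendix B, with $k_0=0$ and $k_d=\infty$, then gives $|\dot Y_h|\le Ch^{2/3}\delta^2$ for all $h$. So for both truncated and finite-$Re$ solutions,

$$\delta^2(t)\le C(\delta_0^2+t),\qquad Y_h(t)\le Y_h(0)+Ch^{2/3}\int_0^t\delta^2\,dt'\qquad(h\ge k_0).\tag{C2}$$

These bounds pass to the limits constructed next, and so cover the third kind of sequence as well.

By (C2) and $\Delta_n\le CE$, the error spectra are tight at $0$ and at $\infty$, locally uniformly in time. We have $E_n\to E$ and $S_n\to S$ pointwise, and $S_n\le CS$ on triads with a side above $k_0$. By (15) and (C1), the functions $\int E_n^2\psi\,r_n\,dk$ are uniformly Lipschitz on bounded time intervals.

A diagonal argument gives a subsequence with $r_n(t)\to r(t)$ weak-$*$ in $L^\infty$ for every $t$. Tightness gives the stated convergence of $\Delta_n$ and $\delta_n^2$.

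The linear term of (15) converges because $\mathcal A_n\psi\to\mathcal A\psi$ in $L^1$, by (C1) and dominated convergence. In the last term, the product $(1-r_n(p))r_n(q)$ converges weak-$*$ in the two variables, and its kernel converges in $L^1$ on $q>\eta$. The part $q<\eta$ is at most $C_\psi\int_0^\eta\Delta_n\,dq$, which is uniformly small. ∎

*Proof of Lemma 6.* By weak continuity and compactness of $[0,t_1]$, there are $k_1,e_1>0$ such that $\int_0^{k_1}Er^+dk\ge e_1$ on $[0,t_1]$.

Let $\mathcal Lv=2\iint_{q<p}\mathcal K(v_p-v_k)\,dp\,dq$. For bounded $v$, interpret it as a distribution through $\int E^2\psi\,\mathcal Lv=\int v\,\mathcal A\psi$. Put $v=r^--r^+$, and extend $r^\pm$ by zero to $t<0$. Then $\partial_tv=\mathcal Lv+N$, apart from a nonpositive impulse at $t=0$, where

$$N=2\iint_{q<p}\mathcal K\,[(1-r_p^-)v_q-r_q^+v_p]\,dp\,dq$$

is locally bounded by (8).

We need a Kato-type inequality. Let $j$ be smooth and convex, with $0\le j'\le1$ and $j=0$ on $(-\infty,0]$. For smooth $v$,

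$$j'(v)\mathcal Lv=\mathcal Lj(v)-2\iint_{q<p}\mathcal K\,\big[j(v_p)-j(v_k)-j'(v_k)(v_p-v_k)\big]\,dp\,dq.$$

The bracket is nonnegative, so inserting the factor $r_q^+\le1$ in the integral gives an upper bound. The kernel $\mathcal Kr_q^+$ has locally bounded mass.

To apply this bound to our $v$, first mollify in time. The equation then shows that $\mathcal Lv$ is a locally bounded function. Next mollify in $\ln k$, which commutes with $k^{-2/3}\mathcal L$. Remove the two mollifications in reverse order, by dominated convergence. The impulse can be dropped because $j'\ge0$.

Now let $j$ tend to the positive part. The terms containing $r_q^+v_p$ cancel, and $V=v_+$ satisfies

$$\partial_tV\le\mathcal LV+2\iint_{q<p}\mathcal K\,[V_q-r_q^+V_p]\,dp\,dq.$$

Test with $E^2\psi$, and let $\psi$ increase to $\varphi$ with $k|\psi'|\le C\varphi$. The first term is controlled by (C1). By (8), the coefficient of $V_q$ is at most

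$$2\int E_k^2\varphi_k\,\sigma(k,q)\,dk\le CE_q\min(1,1/q)\le C\max(1,q)^{2/3}E_q^2\varphi_q.$$

In the negative term keep only $k>p$, where $M_k\varphi_k\ge M_p\varphi_p$ by (A1). Then apply the restricted lower bound in (8), with $k$ and $p$ exchanged. For $Z=\int E^2\varphi V\,dk$ we obtain, in the sense of distributions,

$$\dot Z\le\int E^2\varphi V\Big[C\max(1,k)^{2/3}-ck^{4/3}\int_0^kE_qr_q^+\,dq\Big]dk.$$

The positive terms and $Z$ are bounded by a multiple of the error energy of $r^-$. The bracket is bounded above, by the choice of $k_1,e_1$. Since $Z=0$ for $t<0$, Gronwall's inequality gives $Z=0$. Weak continuity extends the conclusion to every $t\in[0,t_1]$. ∎

*The profile at small argument.* Let $\rho(k)=\Phi(k,1)$, so that $\Phi\le\rho$ for $t\le1$. Use (15) with a test function $\psi(k/h)\ge0$ supported in $[h,2h]$. Integrate over $0\le t\le1$ and divide by $\int E^2\psi(k/h)\,dk$. Splitting the triads at $q=4h$, and using monotonicity, (8) and (C1), gives

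$$\rho(h)\le C\Big[h^{2/3}\rho(6h)+h^{4/3}\int_0^{4h}E\rho\,dq+h^{17/3}\int_{4h}^\infty q^{-6}\rho(2q)\,dq\Big].\tag{C3}$$

The last term bounds the contribution of $\Psi$ from $p,q>4h$. The first two bound the absolute value of everything else.

Since $\int E\rho\,dk=G$, monotonicity gives $\rho\le Ch^{2/3}$, and (C3) improves this to $Ch^{4/3}$. For $2/3<\gamma<5$, (C3) improves a bound $Ch^\gamma$ to $Ch^{\gamma+2/3}$. Iteration gives $\rho\le Ch^{16/3}$. The first two terms are then $O(h^6)$, and the last integral converges at zero.

As $k\to0$ with $p$ fixed and $q\simeq p-k\xi$, (6) gives

$$E_k\mathcal K\,|dq|\simeq\tfrac14k^4\,\theta_{0pp}\,p^{-2}E_p^2\,(2+4\xi^2)(1-\xi^2)\,d\xi,$$

where $\theta_{0pp}=1/(2\mu_p)$. Dominated convergence now yields

$$\frac{E_k\rho(k)}{k^4}\longrightarrow\frac{14}{15}\int_0^1\!dt\int_0^\infty\theta_{0pp}\,\frac{E_p^2}{p^2}\,\Phi_p(2-\Phi_p)\,dp,$$

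which is finite and positive. The limit holds first after averaging against $\psi$. Taking $\psi$ of arbitrarily narrow support and using monotonicity gives it pointwise. Hence $\rho(k)/k^{17/3}$ converges to a positive constant, and so does $f(x)/x^{17/2}$. ∎
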